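\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\begin{center}
{\Large\bf Counting the Dimensions\medskip\\
of the Automorphism Groups\medskip\\
of Hyperbolic Domains and Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\small\sl We give exact formulas for the numbers of compact and non-compact automorphism group dimensions of Reinhardt domains in $\CC^n$. They prove a conjecture of Gifford, Isaev and Krantz and determine the error terms in their asymptotic results. We then treat the same counting problems for arbitrary hyperbolic manifolds.
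\end{quotation}

\setcounter{section}{-1}
\section{Introduction}

Let $M$ be a connected Kobayashi-hyperbolic complex manifold of dimension $n\ge2$, for example a bounded domain in $\CC^n$. Its holomorphic automorphisms form a real Lie group $\Aut(M)$ of dimension $d(M)\le n^2+2n$ (see \cite{Ko}). We ask which values $d(M)$ can take, and which of them force the identity component $\Aut_0(M)$ to be non-compact. The latter values are called non-compact, or ``good'', and the others compact, or ``bad''.

Gifford, Isaev and Krantz \cite{GIK} studied this question for smoothly bounded Reinhardt domains. For the numbers $c(n)$ and $h(n)$ of compact and non-compact dimensions they proved that $c(n)/n^2\to1/2$ and $\liminf h(n)/n\ge1$. They conjectured that $h(n)/n\to1$, asked for the form of the error terms $c(n)-n^2/2$ and $h(n)-n$, and proposed extending the work beyond Reinhardt domains.

We obtain exact formulas for $c(n)$ and $h(n)$ for all $n\ge1000$ (see Theorem \ref{exact}). They imply the conjecture in the form
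$$
h(n)=n-\sqrt{2n}+O(n^{1/4}),
$$
and we find the term of order $n^{1/4}$, which oscillates (see Theorem \ref{thmh}). They also give an expansion
$$
c(n)=\frac{n^2}{2}-\frac{2\sqrt2}{3}\,n^{3/2}-\frac{2^{15/4}}{15}\,n^{5/4}-\cdots,
$$
which we carry through all the powers $n^{1+2^{-k}}$ and a term of order $n\log\log n$, down to an error $o(n)$. If boundary smoothness is not assumed, the number of non-compact dimensions turns out to be asymptotic to $n\log_2\log n$ rather than $n$ (see Theorem \ref{thmc}).

We then drop the Reinhardt hypothesis. For every $N$ we find, up to an absolute additive constant, the least dimension of a hyperbolic manifold with $d(M)=N$. As a consequence, hyperbolic $n$-manifolds realize
$$
n^2-\frac{4\sqrt2}{3}\,n^{3/2}-\cdots
$$
dimensions, where all terms are explicit up to $O(n)$ (see Theorem \ref{thmM}). The number of non-compact dimensions has exact order $n$, and a positive proportion of them determine $M$ up to biholomorphism (see Theorem \ref{rigid}).

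The number $c(n)+1$ counts the values of the sum of the squares of the parts of a partition of $n$ (sequence A069999 in the OEIS). The strongest earlier result on these values known to us is due to Reznick \cite{R}, who extended work of Winkler and of Erd\H os, Purdy and Hensley. He showed that the first missing value of the right parity above $n$ is $n^2-2^{3/2}n^{3/2}+O(n^{5/4})$. This gives $c(n)\ge n^2/2-\sqrt2\,n^{3/2}+O(n^{5/4})$. Partitions with a bounded number of parts are treated in \cite{HMZ}. Our starting point is that the familiar greedy construction of partitions is eventually optimal. Devlin \cite{D} found a recursion of a similar kind in an isoperimetric problem for sets of integers, and periodicity on a $\log\log$ scale appears in the work of Montgomery and Vorhauer \cite{MV} on greedy sums of squares.

Hyperbolic manifolds with $d(M)\ge n^2-1$ were classified by Isaev and Krantz and by Isaev (see \cite{IK} and the survey \cite{I1}). A few lower values have been treated for homogeneous manifolds (see e.g.\ \cite{I2}). We know of no earlier count of all the values of $d(M)$. Splitting off a large classical factor, as we do below, is a standard device for transformation groups. Compare \cite{HH} and the iterated gap theorems of Mann \cite{M} for compact groups acting on real manifolds.

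\section{Results}

We write $\ZZ_+$ for the non-negative integers, $x_+:=\max(x,0)$ and $t(a):=a(a-1)/2$. We use the following facts on connected hyperbolic manifolds (see \cite[\S5.4]{Ko}). Isotropy subgroups of $\Aut(M)$ are compact and act faithfully on the tangent spaces. The Lie algebra $\mathfrak g$ of $\Aut(M)$, viewed as a space of holomorphic vector fields, satisfies $\mathfrak g\cap i\mathfrak g=0$. Finally, by a theorem of H.~Cartan for bounded domains and of Peters \cite{P} in general,
\begin{equation}\label{prod}
\Aut_0(M_1\times M_2)=\Aut_0(M_1)\times\Aut_0(M_2).
\end{equation}
Let $B^a$ be the unit ball in $\CC^a$, $\mathcal A$ an annulus, and $\mathcal R$ a twice punctured disc. Then $d(B^a)=a^2+2a$, $d(\mathcal A)=1$ and $d(\mathcal R)=0$.

We first recall the setting of \cite{GIK}. By Kruzhilin's theorem \cite{Kr}, the dimension of the automorphism group of a hyperbolic Reinhardt domain in $\CC^n$ lies in the set $\Omega(n)$ of numbers
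\begin{equation}\label{form}
\sum_{i=1}^kn_i^2+2\sum_{i=1}^pn_i,\qquad 0\le p\le k,
\end{equation}
where $(n_1,\dots,n_k)$ is a partition of $n$. The elements of $\Omega(n)$ exceeding $n^2-2$ are $n^2$, $n^2+2$ and $n^2+2n$. Let $\widehat C(n)$ consist of the numbers (\ref{form}) with $p=0$, and let $C(n):=\widehat C(n)\setminus\{n^2\}$. The elements of $C(n)$ are the {\it compact} dimensions. The other elements of $\Omega(n)$ up to $n^2-2$ are the {\it non-compact} ones. Those of them that arise from smoothly bounded domains form the set
$$
H(n)=(C(n+1)-1)\setminus\widehat C(n).
$$
Put $c(n):=|C(n)|$ and $h(n):=|H(n)|$. The number of all non-compact dimensions is $h^{\rm R}(n):=|\Omega(n)|-c(n)-3$.

For $m\in\ZZ_+$ define
$$
\mu(m):=\min\Big\{\sum a_i:\sum t(a_i)=m\Big\},\quad
\nu(m):=\min\Big\{\sum a_i:\sum t(a_i+1)=m\Big\},
$$
where the minima are over finite, possibly empty, lists of positive integers. Since $a^2=a+2t(a)$ and $a^2+2a=a+2t(a+1)$, and since a list can be padded with parts equal to 1, we have
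\begin{equation}\label{sets}
\begin{gathered}
\widehat C(n)=\{n+2m:\mu(m)\le n\},\qquad \Omega(n)=\{n+2m:\nu(m)\le n\},\\
H(n)=\{n+2m:\mu(m)=n+1,\ m\ne t(n+1)\}.
\end{gathered}
\end{equation}
By (\ref{prod}), every element of $\Omega(n)$ is realized by a product of balls and annuli. Note also that $\nu(m)\le\mu(m)-1$ for $m\ge1$.

Each $m\in\ZZ_+$ is uniquely of the form $t(a)+r$ with $0\le r<a$, and clearly $\mu(m)\le a+\mu(r)$. Two lemmas will show that equality holds for large $m$.

\begin{lemma}\label{convex}\sl Let $w$ be convex and non-decreasing on $\ZZ_+$, with $w(0)=0$. If the integers $j,a_1,a_2,\dots$ lie in $[0,b]$ and $\sum a_i\le b+j$, then $\sum w(a_i)\le w(b)+w(j)$.
\end{lemma}

\pf While two of the $a_i$ lie strictly between $0$ and $b$, move a unit from the smaller to the larger. This does not decrease $\sum w(a_i)$. The process ends with at most one $a_i$ strictly between $0$ and $b$, and then the inequality is clear.\qed

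\begin{lemma}\label{bound}\sl {\bf (i)} $\mu(r)\le\sqrt{10r}$ for all $r$.

\noindent{\bf (ii)} $\mu(r)\le17$ for $r\le44$, and $\mu(r)\le18$ for $r\le54$.

\noindent{\bf (iii)} If $a\ge903$ and $r<a$, then $t(\mu(r))<r+a-1$.
\end{lemma}

\pf For $r=0,\dots,9$ the values of $\mu(r)$ are $0,2,4,3,5,7,4,6,8,7$. Write $r=t(b)+s$ with $0\le s<b$, so that $\mu(r)\le b+\mu(s)$. As $b\le9$ for $r\le44$ and $b\le10$ for $r\le54$, we get {\bf (ii)}.

Statement {\bf (i)} holds for $r\le5$. For $r\ge6$ we have $b\ge4$, hence $2\sqrt{10s}\le2\sqrt{10(b-1)}\le4b-5$. By induction,
$$
\mu(r)^2\le(b+\sqrt{10s})^2\le5b(b-1)+10s=10r.
$$

For {\bf (iii)} we use the estimate
$$
t(\mu(r))-r\le b\mu(s)+t(\mu(s))-s.
$$
If $b\le45$, the right-hand side is at most $17\cdot45+136=901<a-1$. If $46\le b\le55$, it is at most $18b+153<t(b)$. If $b\ge56$, then by {\bf (i)} it is less than $b(\sqrt{10(b-1)}+4)\le t(b)$. Since $t(b)\le r\le a-1$, this proves {\bf (iii)}.\qed

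\begin{proposition}\label{greedy}\sl If $a\ge903$, $0\le r<a$ and $m=t(a)+r$, then
$$
\mu(m)=a+\mu(r),\qquad\nu(m)=a-1+\nu(r).
$$
\end{proposition}

\pf Suppose that $\mu(m)<a+\mu(r)$, and take a list realizing $\mu(m)$. No entry exceeds $a$, because $t(a+1)>m$. No entry equals $a$, because the other entries would then have sum at least $\mu(r)$. So the entries are at most $a-1$, and their sum is at most $a-1+\mu(r)$, where $\mu(r)\le\sqrt{10a}\le a-2$. Lemma \ref{convex} gives $m\le t(a-1)+t(\mu(r))$, that is, $t(\mu(r))\ge r+a-1$. This contradicts Lemma \ref{bound}.

If $\nu(m)<a-1+\nu(r)$, the same argument with $w(x)=t(x+1)$ gives $m\le t(a-1)+t(\nu(r)+1)\le t(a-1)+t(\mu(r))$, which is the same contradiction. The opposite inequalities are obvious.\qed

\begin{theorem}\label{exact}\sl For $n\ge1000$ we have
\begin{gather*}
c(n)=\sum_{r\ge0}\big(n-r-\mu(r)\big)_+-1,\qquad
|\Omega(n)|=\sum_{r\ge0}\big(n+1-r-\nu(r)\big)_+,\\
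h(n)=\#\{r\ge1:r+\mu(r)\le n\}.
\end{gather*}
The elements of $H(n)$ are the numbers $n+2r+2t(n+1-\mu(r))$ with $r\ge1$ and $r+\mu(r)\le n$.
\end{theorem}

\pf Let $m=t(a)+r$ with $0\le r<a$. If $a\le902$, then $r<t(43)$, so $\mu(r)\le42+17$ and $\mu(m)\le a+\mu(r)\le961$. Together with Proposition \ref{greedy}, this shows that for $n\ge1000$ and every $m$ the condition $\mu(m)\le n$ is equivalent to $a+\mu(r)\le n$. Likewise $\nu(m)\le n$ is equivalent to $a-1+\nu(r)\le n$. We now count the possible $a>r$ for each $r$ and apply (\ref{sets}). For $H(n)$ we must have $a=n+1-\mu(r)$, and the excluded value $m=t(n+1)$ corresponds to $r=0$.\qed

To pass to asymptotics, we put Proposition \ref{greedy} in a form that will also serve for manifolds. Let $(q,\sigma)$ be one of $(1,0)$, $(1,1)$, $(2,3/2)$, and let $w(a):=q(t(a)+\sigma a)$. Thus $w(a)$ is $t(a)$, $t(a+1)$ or $a^2+2a$, respectively. Each $m\in\ZZ_+$ is uniquely of the form
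$$
m=w(a)+r,\qquad a\ge0,\quad 0\le r<q(a+\sigma).
$$
Call $f:\ZZ_+\to\ZZ_+$ {\it greedy of type} $(q,\sigma)$ if $f(m)=a+f(r)$ for all large $m$. The functions $\mu$ and $\nu$ are greedy of types $(1,0)$ and $(1,1)$. We have $a=\sqrt{2m/q}+O(1)$ and $r=O(\sqrt m)$. So induction gives $f(m)=O(\sqrt m)$, and one more step gives
\begin{equation}\label{est}
f(m)=\sqrt{2m/q}+O(m^{1/4}).
\end{equation}

\begin{theorem}\label{thmh}\sl Write $n=a(a+1)/2+u$ with $0\le u\le a$. Then
\begin{equation}\label{hasy}
h(n)=n-\sqrt{2n}-\sqrt{2u}-\big(\sqrt{2a}-u\big)_++O(n^{1/8}).
\end{equation}
In particular, $h(n)/n\to1$. The set of limit points of the sequence $(n-\sqrt{2n}-h(n))/(8n)^{1/4}$ is the interval $[0,1]$.
\end{theorem}

\pf Let $P(x):=\#\{r\ge0:r+\mu(r)\le x\}$, so that $h(n)=P(n)-1$ for large $n$. By (\ref{est}), $P(x)=x-\sqrt{2x}+O(x^{1/4}+1)$. To refine this, write $r=t(b)+s$ with $0\le s<b$. Then
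$$
r+\mu(r)\le t(b+1)+s+\mu(s),
$$
with equality for $b\ge903$. Let $n$ be large.

If $b\le a-2$, then $r+\mu(r)\le t(a-1)+a+O(\sqrt a)\le n$, so $r$ is counted by $P(n)$. If $b\ge a+1$, then $r$ is not counted. If $b=a$, then $r$ is counted exactly when $s+\mu(s)\le u$, which gives $P(u)$ values. If $b=a-1$, then $r$ is counted unless $s+\mu(s)>a+u$. This exception requires $a-s=O(\sqrt a)$, and for such $s$ we have $\mu(s)=\sqrt{2a}+O(a^{1/4})$. Hence it occurs $(\sqrt{2a}-u)_++O(a^{1/4})$ times. Altogether,
$$
P(n)=t(a)+P(u)-(\sqrt{2a}-u)_++O(a^{1/4}).
$$
Since $t(a)=n-a-u$ and $a=\sqrt{2n}+O(1)$, we obtain (\ref{hasy}).

The sequence in the last assertion equals $\sqrt{u/a}+(1-u/\sqrt{2a})_++o(1)$. Both summands lie in $[0,1]$, and the first is $o(1)$ whenever the second is non-zero. Taking $u=\lfloor\theta^2a\rfloor$ gives any limit $\theta\in(0,1]$, and the set of limit points is closed.\qed

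We turn to $c(n)$. Set
$$
\gamma_k:=2\prod_{j=1}^k(1+2^{-j})^{-1},\qquad\gamma:=\lim_{k\to\infty}\gamma_k=0.8388\dots,
$$
so that $\gamma_1=4/3$ and $\gamma_2=16/15$, and let
$$
S(n):=\sum_{k=1}^\infty\gamma_k\Big((n/2)^{2^{-k}}-1\Big).
$$
By convexity of the exponential function, the tail of this series after $k$ terms is $O(n^{2^{-k-1}})$.

\begin{proposition}\label{count}\sl Let $f$ be greedy of type $(q,\sigma)$, and let $N_f(n):=\#\{m:f(m)\le n\}$. There is a continuous function $\Phi_f$ of period $1$ such that
$$
\frac{N_f(n)}q=\frac{n^2}2-nS(n)-(\gamma-\sigma)\,n\log_2\log n+n\,\Phi_f(\log_2\log n)+o(n).
$$
\end{proposition}

\pf Put $F(x):=\int_0^xf(\lfloor qs\rfloor)\,ds$. We express $N_f$ through $F$, derive an integral equation for $F$, and solve it.
\smallskip

\noindent{\bf Step 1.} For large $n$, $N_f(n)$ is the number of pairs $(a,r)$ with $0\le r<q(a+\sigma)$ and $a+f(r)\le n$. Indeed, the finitely many $m$ at which the recursion fails are counted either way. There are $w(n+1)$ pairs with $a\le n$. For a given $r<q(n+\sigma)$, the values of $a$ in these pairs are the $J(r)=n-r/q+O(1)$ largest integers not exceeding $n$. The number of them that violate $a+f(r)\le n$ is
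$$
\min(f(r),J(r))=f(r)-(f(r)-J(r))_+.
$$
The last term vanishes unless $qn-r=O(\sqrt n)$, and in that range $f(r)=\sqrt{2n}+O(n^{1/4})$. Its sum over $r$ is therefore
$$
\sum_{j\ge0}\big(\sqrt{2n}-j/q\big)_++O(n^{3/4})=qn+O(n^{3/4}).
$$
Consequently
\begin{equation}\label{NF}
N_f(n)=w(n+1)+qn-qF(n)+O(n^{3/4}).
\end{equation}

\noindent{\bf Step 2.} Let $x_a:=w(a)/q$. The interval $[x_a,x_{a+1})$ has length $a+\sigma$, and for large $a$ its contribution to $F$ is $a(a+\sigma)+F(a+\sigma)$. At its midpoint $2s=(a+\sigma)^2+O(1)$, so the midpoint rule gives
$$
a(a+\sigma)=\int_{x_a}^{x_{a+1}}(\sqrt{2s}-\sigma)\,ds+O(1).
$$
Now let $x_b\le x<x_{b+1}$, so that $b=\sqrt{2x}+O(1)$. The function $F$ is non-decreasing and $F(u)=O(u^{3/2})$ for $u\ge1$. Hence $\sum_{a<b}F(a+\sigma)=\int_0^{\sqrt{2x}}F+O(b^{3/2})$. The interval $[x_b,x]$ contributes $\int_{x_b}^x(\sqrt{2s}-\sigma)\,ds+O(b^{3/2})$. Thus
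\begin{equation}\label{inteq}
F(x)=\frac{2\sqrt2}3x^{3/2}-\sigma x+\int_0^{\sqrt{2x}}F(u)\,du+O(x^{3/4}).
\end{equation}
For $L\in\RR$ put $x=2e^L$ and $A(L):=F(x)/x$. The function $A$ is continuous, and it is bounded for $L\le0$. Define
$$
Tg(L):=\int_0^\infty g\Big(\frac{L-v}2\Big)e^{-v}\,dv.
$$
The substitution $u=\sqrt{2x}\,e^{-v/2}$ turns (\ref{inteq}) into
\begin{equation}\label{AT}
A-TA=\gamma_1e^{L/2}-\sigma+O(e^{-L/4}),\qquad L\to+\infty.
\end{equation}

\noindent{\bf Step 3.} Let $\Sigma(L):=\sum_{k\ge1}\gamma_k(e^{L/2^k}-1)$ and $\ell(L):=\log_2\max(L,1)$. The operator $T$ fixes constants and maps $\gamma_ke^{L/2^k}$ to $\gamma_{k+1}e^{L/2^{k+1}}$. Therefore
$$
\Sigma-T\Sigma=\gamma_1e^{L/2}-\gamma.
$$
Splitting the integral at $v=L/2$, we also find $\ell-T\ell=1+O(1/L)$ as $L\to+\infty$. Set
$$
R:=A-\Sigma-(\gamma-\sigma)\ell,\qquad\eta:=R-TR.
$$
Both functions are continuous and are $O(1+|L|)$ for $L\le0$. By (\ref{AT}), $\eta(L)=O(1/L)$ as $L\to+\infty$.

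Let $X_1,X_2,\dots$ be independent exponential random variables with mean 1. Put $Z_j:=\sum_{i=1}^j2^{-i}X_i$ and $Z:=\lim Z_j$, and note that ${\bf E}Z^2<\infty$. We have $T^jg(L)={\bf E}\,g(2^{-j}L-Z_j)$. Iterating $R=TR+\eta$ gives, for $1\le y\le2$,
$$
R(2^ky)={\bf E}\,R(y-Z_k)+\sum_{i=1}^k{\bf E}\,\eta(2^iy-Z_{k-i}).
$$
For $0\le z\le Z$ we have $|\eta(2^iy-z)|\le C2^{-i}(1+Z)^2$, as one sees by treating the cases $Z\le2^{i-1}$ and $Z>2^{i-1}$ separately. By dominated convergence, $R(2^ky)$ converges uniformly on $[1,2]$ as $k\to\infty$. The limit is continuous and has the same value at $y=1$ and $y=2$. Hence $R(L)=\Psi(\log_2L)+o(1)$, where $\Psi$ is continuous with period 1.

Finally take $L=\log(n/2)$, so that $\Sigma(L)=S(n)$ and $\log_2L=\log_2\log n+o(1)$. Substituting into (\ref{NF}), we obtain the result with $\Phi_f=\sigma+3/2-\Psi$.\qed

By (\ref{sets}), $c(n)=N_\mu(n)-1$ and $h^{\rm R}(n)=N_\nu(n)-N_\mu(n)-2$. So Proposition \ref{count} yields the following.

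\begin{theorem}\label{thmc}\sl There are continuous functions $\Phi_0,\Phi_1$ of period $1$ such that
\begin{align*}
c(n)&=\frac{n^2}2-nS(n)-\gamma\,n\log_2\log n+n\,\Phi_0(\log_2\log n)+o(n),\\
h^{\rm R}(n)&=n\log_2\log n+n\,\Phi_1(\log_2\log n)+o(n).
\end{align*}
In particular, for every fixed $k$,
$$
c(n)=\frac{n^2}2-\sum_{j=1}^k\gamma_j\,2^{-2^{-j}}n^{1+2^{-j}}+O\big(n^{1+2^{-k-1}}\big).
$$
\end{theorem}

We now consider arbitrary hyperbolic manifolds, and from here on $w(a)=a^2+2a$. Kruzhilin's theorem is no longer available. In its place we use the following lemma on isotropy groups.

\begin{lemma}\label{circle}\sl Let $G=SU(a)$, $a\ge4$, act by holomorphic automorphisms on a connected complex manifold $M$. Suppose that $G$ fixes a point $p$ and acts on $T_pM=\CC^a\oplus\CC^{n-a}$ in the standard way on the first summand and trivially on the second. Then for every $\theta\in\RR$ there is $\rho_\theta\in\Aut(M)$ that fixes $p$ and has differential $e^{i\theta}\,{\rm id}\oplus{\rm id}$ there.
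\end{lemma}

\pf Let $H=SU(a-1)$ be the stabilizer of the vector $e_1\in\CC^a$, and let $\widetilde H$ be the stabilizer of the line $\CC e_1$. Then $\widetilde H$ is the normalizer of $H$, and $H$ is the commutator subgroup of $\widetilde H$. In particular, $H$ is the only conjugate of $H$ contained in $\widetilde H$. Put $\tau_\theta:={\rm diag}(e^{i\theta},e^{-i\theta},1,\dots,1)\in\widetilde H$.

By Bochner's theorem the action is linear in suitable holomorphic coordinates near $p$, so $H$ is a principal isotropy group. By the principal orbit theorem (see \cite[Chapter IV]{B}), every isotropy group $G_x$ contains a conjugate of $H$. Thus $M=G\cdot M^H$, where $M^H$ denotes the fixed point set of $H$.

As an $H$-module, $\mathfrak{su}(a)=\mathfrak{su}(a-1)\oplus\RR\oplus\mathfrak m$ with $\mathfrak m\cong\CC^{a-1}$. The summands are irreducible and pairwise non-isomorphic, and $\mathfrak m$ generates $\mathfrak{su}(a)$. So a proper closed subgroup containing $H$ has Lie algebra $\mathfrak{su}(a-1)$ or $\mathfrak{su}(a-1)\oplus\RR$. It normalizes $H$, and hence lies in $\widetilde H$. Therefore $H\subset G_y\subset\widetilde H$ for every $y$ in the complex submanifold $Y:=M^H\setminus M^G$. Define
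$$
\rho_\theta(gy):=g\tau_\theta y,\qquad g\in G,\quad y\in M^H.
$$
If $gy=g'y'$ with $y,y'\in Y$, then $gHg^{-1}=g'Hg'^{-1}$, and so $g^{-1}g'\in\widetilde H$. Since $\widetilde H/H$ is abelian, $\rho_\theta$ is well defined. It commutes with $G$, is the identity on $M^G$, and has inverse $\rho_{-\theta}$. It is continuous because the surjection $G\times M^H\to M$ is proper.

Fix $y\in Y$. If $z$ lies in a slice at $y$, then $G_z\subset G_y\subset\widetilde H$, which forces $H\subset G_z$. So the slice lies in $Y$. As $\widetilde H$ preserves $Y$, it follows that
$$
T_yM=T_yY\oplus\mathfrak m\cdot y.
$$
Hence $G\times Y\to M\setminus M^G$ is a submersion, and $\rho_\theta$ is smooth on $M\setminus M^G$. The two summands above are the isotypic components of $H$, so both are complex subspaces. The complex structure on $\mathfrak m\cdot y\cong\CC^{a-1}$ commutes with $SU(a-1)$. As $a-1\ge3$, it is multiplication by $\pm i$.

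The map $\tau_\theta^{-1}\rho_\theta$ fixes $Y$ pointwise. Its differential sends $\xi\cdot y$ to $({\rm Ad}\,\tau_\theta^{-1}\xi)\cdot y$ for $\xi\in\mathfrak m$, and ${\rm Ad}\,\tau_\theta^{-1}$ is complex linear on $\mathfrak m\cong\CC^{a-1}$. Thus $d\rho_\theta$ is complex linear at $y$. By equivariance, $\rho_\theta$ is holomorphic on $M\setminus M^G$. Since $M^G$ is a proper analytic subset, Riemann's extension theorem shows that $\rho_\theta$ is holomorphic on $M$. In the linearizing coordinates at $p$ it is the map $(z',z'')\mapsto(e^{i\theta}z',z'')$.\qed

For a complex subspace $W\subset\CC^n$, we let $U(W)$ and $SU(W)$ act trivially on $W^\perp$. An {\it admissible pair} in $\CC^n$ consists of a compact connected group $K\subset U(n)$ and a $K$-invariant real subspace $V\subset\CC^n$ such that
$$
SU(W)\subset K\ \text{ and }\ \dim W\ge4\quad\Longrightarrow\quad U(W)\subset K.
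$$
The {\it size} of the pair is $\dim K+\dim_\RR V$. It is at most $w(n)$.

Let $M$ be hyperbolic and $p\in M$. Take for $K$ the identity component of the linear isotropy group at $p$, and for $V$ the tangent space to the orbit of $p$. By Lemma \ref{circle}, {\it $(K,V)$ is an admissible pair of size $d(M)$}.

The next lemma is of a standard type (cf.\ \cite{HH}). We include a proof for completeness.

\begin{lemma}\label{large}\sl Let $n$ be large, and let $K\subset U(n)$ be compact and connected with $\dim K>0.8\,n^2$. Then $SU(W)\subset K$ for some $K$-invariant complex subspace $W$ with $\dim W>0.8\,n$.
\end{lemma}

\pf Split $\CC^n$ into orthogonal irreducible summands, and let $W$ be one of largest dimension $a$. Then $\dim K\le na$, so $a>0.8\,n$. The restriction $K_W$ of $K$ to $W$ has dimension at least $\dim K-(n-a)^2>0.76\,a^2$, and its center has dimension at most 1.

If $K_W$ had two or more simple factors, $W$ would be a non-trivial tensor product, and we would have $\dim K_W\le4+a^2/4$. So there is one simple factor, and it is classical because $a$ is large. For large $k$, the non-trivial representations of $\mathfrak{so}(k)$ and $\mathfrak{sp}(k/2)$ have dimension at least $k$, so these cases give $\dim K_W\le1+a(a+1)/2$. A non-trivial irreducible representation of $\mathfrak{su}(k)$ has dimension either $k$ or at least $k(k-1)/2$, and the latter case gives $\dim K_W\le4a$. The only remaining possibility is $K_W\supset SU(W)$.

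The Lie algebra of $K$ thus has a simple ideal that restricts isomorphically onto $\mathfrak{su}(W)$. This ideal acts trivially on $W^\perp$, because $(n-a)^2<a^2-1$.\qed

Define $\kappa(m):=m$ for $m=0,1,2$, and
$$
\kappa(w(b)+r):=b+\kappa(r)\qquad\text{for }b\ge1,\quad 0\le r\le2b+2.
$$
This function is greedy of type $(2,3/2)$, so $\kappa(m)=\sqrt m+O(m^{1/4})$.

\begin{proposition}\label{peel}\sl There is $N_0$ with the following property. Let $(K,V)$ be an admissible pair in $\CC^n$ of size $N>N_0$, and suppose that $n\le\kappa(N)$. Write $N=w(b)+r$ with $0\le r\le2b+2$. Then there is an admissible pair $(K',V')$ of size $r$ in $\CC^{n-b}$. It can be chosen so that, if $V'=\CC^{n-b}$, then $V=\CC^n$ and $K=U(b)\times K'$ in suitable coordinates.
\end{proposition}

\pf Since $N\le w(n)$ and $n\le\kappa(N)$, we have $N/n^2\to1$ as $N\to\infty$. So $\dim K\ge N-2n>0.8\,n^2$ if $N_0$ is large. Take $W$ from Lemma \ref{large}, and let $a:=\dim W$. Admissibility gives $U(W)\subset K$. Hence $K=U(W)\times K_1$ and $V=V_0\oplus V_1$, where $V_0$ is $W$ or $0$, and $(K_1,V_1)$ is an admissible pair in $W^\perp$.

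If $V_0=W$, put $a':=a$ and $(K',V'):=(K_1,V_1)$. If $V_0=0$, put $a':=a-1$ and let $(K',V')$ be the pair $(K_1\times\{1\},V_1\oplus\RR)$ in $W^\perp\oplus\CC$. In both cases $(K',V')$ is admissible in $\CC^{n-a'}$, and its size $N'$ satisfies $N=w(a')+N'$. Only in the first case can $V'$ be the whole space. It remains to show that $a'=b$.

Clearly $a'\le b$. Suppose that $a'\le b-1$. Then $n-a'\le a'\le b-1$, and
$$
a'+(n-a')\le\kappa(N)=(b-1)+(\kappa(r)+1),
$$
where $\kappa(r)+1\le b-1$ because $b$ is large. By Lemma \ref{convex},
$$
w(b)+r=N\le w(a')+w(n-a')\le w(b-1)+w(\kappa(r)+1).
$$
Thus $w(\kappa(r)+1)\ge r+2b+1$. But (\ref{est}) gives $w(\kappa(r)+1)=r+O(b^{3/4})$, a contradiction for large $N_0$.\qed

We also need manifolds with large compact groups.

\begin{lemma}\label{compact}\sl For any positive integers $a_1,\dots,a_s$, $s\ge0$, there is a connected hyperbolic manifold $M_0$ of dimension $1+\sum a_i$ such that $\Aut_0(M_0)$ is compact of dimension $1+\sum w(a_i)$.
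\end{lemma}

\pf For $s=0$ take $\mathcal A$. Otherwise let $X:=\prod\mathbb{CP}^{a_i}$, let $\mathcal L:=\mathcal O(-3,\dots,-3)$ carry its standard norm, and put
$$
M_0:=\{v\in\mathcal L:1<|v|<2\}.
$$
The Segre--Veronese map embeds $M_0$ in a ball, so $M_0$ is hyperbolic. The compact group $U(1)\times\prod SU(a_i+1)$ acts on $M_0$ with finite kernel. It therefore suffices to show that the Lie algebra $\mathfrak g$ of $\Aut(M_0)$ has dimension at most $1+\sum w(a_i)$.

Under the rotations of the fibers, the space $\mathfrak g\oplus i\mathfrak g$ of holomorphic vector fields splits into subspaces $\mathfrak g_k$ of fields homogeneous of degree $k\in\ZZ$. Conjugation with respect to $\mathfrak g$ interchanges $\mathfrak g_k$ and $\mathfrak g_{-k}$. A field in $\mathfrak g_k$ projects to a section of $TX\otimes\mathcal L^{-k}$. If this section vanishes, the field is the Euler field times a section of $\mathcal L^{-k}$. Hence
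$$
\dim_\CC\mathfrak g_k\le\dim H^0(X,TX\otimes\mathcal L^{-k})+\dim H^0(X,\mathcal L^{-k}).
$$
For $k<0$ the right-hand side is zero, since both bundles restrict to sums of negative line bundles on every line in a factor of $X$. So $\mathfrak g_k=0$ for all $k\ne0$. For $k=0$ the right-hand side equals $\sum w(a_i)+1$.\qed

Let $\mathcal D(n)$ be the set of values of $d(M)$ over all connected hyperbolic manifolds of dimension $n$. Let $c^*(n)$ be the number of these values that are attained by some $M$ with $\Aut_0(M)$ compact, and put $h^*(n):=|\mathcal D(n)|-c^*(n)$.

\begin{theorem}\label{thmM}\sl {\bf (i)} There is an absolute constant $C_0$ such that, for all $n$,
$$
\{N:\kappa(N)\le n\}\subset\mathcal D(n)\subset\{N:\kappa(N)\le n+C_0\}.
$$
Every $N$ with $\kappa(N)\le n$ is realized by a bounded pseudoconvex domain in $\CC^n$.

\noindent{\bf (ii)} Each of $|\mathcal D(n)|$ and $c^*(n)$ equals
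$$
n^2-2nS(n)+(3-2\gamma)\,n\log_2\log n+O(n).
$$
The same formula counts the values of $d$ on bounded domains in $\CC^n$.
\end{theorem}

\pf Unwinding the definition of $\kappa$ gives $N=\sum w(a_i)+j$ and $\kappa(N)=\sum a_i+j$, with $j\in\{0,1,2\}$. If $\kappa(N)\le n$, then by (\ref{prod}) the domain
$$
\prod B^{a_i}\times\mathcal A^j\times\mathcal R^{\,n-\kappa(N)}
$$
realizes $N$.

Let $C_0:=\max_{N\le N_0}\kappa(N)$. We show by induction on $N$ that $\kappa(N)\le n+C_0$ whenever there is an admissible pair of size $N$ in $\CC^n$. This is trivial if $N\le N_0$ or $n>\kappa(N)$. Otherwise Proposition \ref{peel} and the induction hypothesis give
$$
\kappa(N)=b+\kappa(r)\le b+(n-b)+C_0.
$$
This proves {\bf (i)}.

Now let $\kappa(N)\le n-1$, with $a_i$ and $j$ as above. By Lemma \ref{compact} and (\ref{prod}), the $n$-manifold $M_0\times\mathcal A^j\times\mathcal R^{\,n-1-\kappa(N)}$ has compact $\Aut_0$ of dimension $N+1$. Therefore
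$$
N_\kappa(n-1)\le c^*(n)\le|\mathcal D(n)|\le N_\kappa(n+C_0).
$$
By Proposition \ref{count}, both outer terms are given by the formula in {\bf (ii)}. The count for bounded domains lies between $N_\kappa(n)$ and $|\mathcal D(n)|$.\qed

Our last result shows that many dimensions determine the manifold, as $n^2+2n$ determines the ball.

\begin{theorem}\label{rigid}\sl There are $\varepsilon,C>0$ such that $\varepsilon n\le h^*(n)\le Cn$ for all large $n$. Moreover, there are at least $\varepsilon n$ values $N$ for which a connected hyperbolic $n$-manifold with $d(M)=N$ exists and is unique up to biholomorphism. For these values it is a product of balls.
\end{theorem}

\pf The upper bound follows from Theorem \ref{thmM}. Call $0$ {\it pure}. Recursively, call $N=w(b)+r$ with $0\le r\le2b+2$ pure if $N>N_0$ and $r$ is pure. Unwinding this definition gives $N=\sum w(a_i)$ and $\kappa(N)=\sum a_i$. By Proposition \ref{peel} and induction, an admissible pair of pure size $N$ in $\CC^{\kappa(N)}$ must be $\big(\prod U(a_i),\CC^{\kappa(N)}\big)$.

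Let $N$ be pure, $\kappa(N)=n$ and $d(M)=N$. Then all orbits are open, so $M$ is homogeneous and carries an invariant Hermitian metric. The linear isotropy groups contain $-{\rm id}$, so $M$ is a Hermitian symmetric space. Hyperbolicity excludes Euclidean and compact factors from its universal cover. Hence $M$ is a bounded symmetric domain (see \cite[Chapter VIII]{He}). Its irreducible factors have dimensions $a_i$ and isotropy groups $U(a_i)$, so they are the balls $B^{a_i}$. Conversely, $\prod B^{a_i}$ realizes $N$, and its group is non-compact.

It remains to count these $N$. For a positive integer $x$, let $\pi(x)$ be the proportion of pure numbers among $0,\dots,x-1$. Then $\pi(x)\ge1/x$. Fix $a_0$ with $w(a_0)>N_0$. If $x$ is large and $w(b)\le x<w(b+1)$, then
$$
x\,\pi(x)\ge\sum_{a_0\le a<b}(2a+3)\,\pi(2a+3)\ge(x-C_1\sqrt x)\min_{1\le y\le3\sqrt x}\pi(y)
$$
for a constant $C_1$. Iterate this inequality until the argument falls below a fixed large bound. The argument at least halves at each step, so the product of the factors $1-C_1/\sqrt x$ stays bounded away from zero. Hence $\varepsilon:=\inf\pi(x)>0$.

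For large $n$, each pure $r<n$ gives a pure number $N=w(n-\kappa(r))+r$ with $\kappa(N)=n$. Distinct $r$ give distinct $N$, so there are at least $\varepsilon n$ such numbers.\qed

\section{Numerical Comparison for $h(n)$}

The table below compares the explicit terms of (\ref{hasy}) with the values of $h(n)$, $n\ge1000$, computed in the arXiv version of \cite{GIK}. These values are not used in any proof.

\begin{center}
\begin{tabular}{|r|r|r|c|c|}
\hline
$n$&$a$&$u$&explicit terms of (\ref{hasy})&$h(n)$ in \cite{GIK}\\ \hline
1000&44&10&950.8&949\\ \hline
1500&54&15&1439.8&1439\\ \hline
2000&62&47&1927.1&1925\\ \hline
2500&70&15&2423.8&2423\\ \hline
3000&76&74&2910.4&2908\\ \hline
3500&83&14&3411.0&3410\\ \hline
4000&88&84&3897.6&3466\\ \hline
4065&89&60&3963.9&3962\\ \hline
\end{tabular}
\end{center}

The agreement is within 3 except at $n=4000$, where the value printed in \cite{GIK} is incorrect. Indeed, Lemma \ref{bound} gives $r+\mu(r)\le4000$ for all $r\le3800$, so $h(4000)\ge3800$ by Theorem \ref{exact}.

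\section{Concluding Remarks}

For Reinhardt domains, Theorem \ref{exact} settles the counting problem for $n\ge1000$, and smaller $n$ can be handled by the algorithm of \cite{GIK}. We have not tried to find the least $n$ from which the exact formulas hold. Nor do we know whether the periodic functions in Theorem \ref{thmc} are non-constant.

For general hyperbolic manifolds our results fall short of an exact list of $\mathcal D(n)$. The constant $C_0$ in Theorem \ref{thmM} cannot be zero: the symmetric domain of type IV in $\CC^3$ has a 10-dimensional group, whereas $\kappa(10)=4$. Multiplying this domain by balls produces such exceptions in arbitrarily high dimensions. Finding the term of order $n$ in $|\mathcal D(n)|$, or an asymptotic formula for $h^*(n)$, therefore seems to require a knowledge of the exceptional manifolds of low dimension. We leave both problems open.

\end{document}
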